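\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ut}{\widetilde U}
\newcommand{\LL}{\mf L}
\newcommand{\vac}{\mathbf 1}
\newcommand{\del}{\partial}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hilb}{hilb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Ideals in completed enveloping algebras of affine Kac-Moody algebras}
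\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mf g$ be a simple complex Lie algebra, let $V^k$ be its universal affine vertex algebra of level $k$, and let $\Ut_k$ be the completed enveloping algebra whose discrete modules are the smooth representations of level $k$. We prove two results on closed two-sided ideals.

\noindent{\bf Theorem 1.} If $k$ is not critical, then $\Ut_k$ has a least nonzero closed ideal. It is generated by the Fourier coefficients of the fields in the least nonzero ideal of $V^k$.

\noindent{\bf Theorem 2.} The algebra $\Ut_k$ is topologically simple if and only if $V^k$ is simple.

In particular, $\Ut_k$ is topologically simple for all irrational $k$ and all real $k$ below the critical level. We deduce that Verma modules of noncritical level are faithful over $\Ut_k$, and we list all closed ideals when $\mf g=\mf{sl}_2$ and $k$ is a nonnegative integer.
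\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

We work over $\CC$. Let $\mf g$ be a finite-dimensional simple Lie algebra with dual Coxeter number $h^\vee$ and lacing number $r^\vee$, and normalise the invariant form so that long roots have square length $2$. Let
\[ \widehat{\mf g}=\mf g[t,t^{-1}]\oplus\CC c, \qquad U_k=U(\widehat{\mf g})/(c-k) \quad (k\in\CC). \]
A $U_k$-module is {\em smooth} if each vector is killed by $t^p\mf g[t]$ for some $p$. Such modules carry many operators that are not in $U_k$, such as the Sugawara operators. The algebra that contains them is the {\em completed enveloping algebra}
\[ \Ut_k=\varprojlim_p \; U_k/U_k\, t^p\mf g[t] \]
of \cite{Frenkel}. Its closed two-sided ideals are exactly the annihilators of smooth modules. This paper asks when there are any nontrivial ones, and where they come from.

There is one evident source. The vacuum module $V^k=U_k/U_k\mf g[t]$ is a vertex algebra, and each $w\in V^k$ gives a field $Y(w,z)$ with coefficients in $\Ut_k$. On a module over a proper quotient of $V^k$, some nonzero field vanishes. For example, $e(z)^{k+1}=0$ on integrable modules for $\widehat{\mf{sl}}_2$. These relations are very special: a general element of $\Ut_k$ is an infinite sum of monomials of unbounded length, unrelated to any field. Our main theorem says that a module which satisfies any relation at all also satisfies a field relation, and that one field relation serves for all such modules.

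\begin{theorem}\label{ithm:main}
Let $k\neq -h^\vee$.
\begin{itemize}
\item[(0)] The vertex algebra $V^k$ has a least nonzero ideal $N_k$.
\item[(1)] Every nonzero closed ideal of $\Ut_k$ contains all coefficients of all the fields $Y(w,z)$ with $w\in N_k$. Thus these coefficients generate the least nonzero closed ideal of $\Ut_k$.
\item[(2)] A smooth module is either faithful over $\Ut_k$, or is a module over the vertex algebra $V^k/N_k$.
\end{itemize}
\end{theorem}

We call $\Ut_k$ {\em topologically simple} if its only closed ideals are $(0)$ and $\Ut_k$. We determine when this happens.

\begin{theorem}\label{ithm:simple}
For $k\in\CC$ the following are equivalent:
\begin{itemize}
\item[(1)] $\Ut_k$ is topologically simple;
\item[(2)] $V^k$ is simple;
\item[(3)] $r^\vee(k+h^\vee)\notin \QQ_{\geq 0}\setminus\{1,\frac12,\frac13,\dots\}$.
\end{itemize}
\end{theorem}

The equivalence of (2) and (3) is a theorem of Gorelik and Kac \cite[Theorem~0.2.1]{GK}; the new implication is $(2)\Rightarrow(1)$. We also obtain an analogue for $\Ut_k$ of Chari's theorem \cite{Chari} on annihilators of Verma modules.

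\begin{theorem}\label{ithm:faithful}
Let $k\neq-h^\vee$. Every $U_k$-module induced from a nonzero smooth $\mf g[t]$-module is faithful over $\Ut_k$. This applies to Verma modules, Weyl modules and $V^k$. If $V^k$ is simple, then every nonzero smooth module is faithful.
\end{theorem}
\begin{proof}
An induced module has the form $U(t^{-1}\mf g[t^{-1}])\otimes E$; filter it by length in the first factor. If $w\in V^k$ and $b\in E$ are nonzero, the constant term of $Y(w,z)(1\otimes b)$ has symbol $(\gr w)\otimes b\neq0$. Now apply Theorem~\ref{ithm:main}(2). For the last statement, note that $N_k=V^k$.
\end{proof}

Our starting point is the work of Biswal and Sierra \cite{BS}, which builds on \cite{IS}. They show that proper quotients of the uncompleted algebra $U_k$ have polynomial growth, and deduce that $U_k$ is simple for all $k\neq0$. More recently, Petukhov and Sierra \cite{PS} have studied the ideals of $U_0$, and Pham and Tan \cite{PT} have proved simplicity of the nonzero central quotients of the Virasoro enveloping algebra. These results do not pass to completions. Indeed, for $k\neq0$ every proper ideal of $\Ut_k$ meets $U_k$ in zero, although $\Ut_1$, say, has many closed ideals.

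For $\Ut_k$ itself, the centre is known: it is large at the critical level \cite{FF} and trivial otherwise \cite[Section~4.3]{Frenkel}. Frenkel and Malikov \cite{FM} study annihilators of highest weight modules by means of ideals of the vertex algebra, and the simplicity of $V^k$ is analysed in \cite{GK,AJM}. We know of no earlier result that controls arbitrary closed ideals of $\Ut_k$ at a noncritical level. Part (0) of Theorem~\ref{ithm:main} is auxiliary, and we claim no priority for it.

We take two ideas from \cite{BS}. The first is that a commutator with an element of suitably high degree acts as a partial derivative, so that a single nonzero element of an ideal can be reduced to one lying in a commutative subalgebra. The second is to turn such elements into an upper bound on growth. In $\Ut_k$, commutators with $\widehat{\mf g}$ do not supply enough derivatives. We obtain the missing ones from the Feigin-Frenkel elements, moved away from the critical level. (For the quadratic element, this use of the shift in level appears in \cite{BF}.) Working with the principal grading, we find that a nonzero closed ideal forces a monomial relation in every large degree congruent to $1$ modulo the Coxeter number. Each of these relations lowers by one the growth of the space of vectors killed by $t^p\mf g[t]$.

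In the other direction, if the fields of $N_k$ act nontrivially, they create so many such vectors that this growth is almost maximal. The proof is a quantitative form of the nondegeneracy of simple vertex algebras, due to Dong and Mason \cite{DM} and Li \cite{Li}. The two estimates are incompatible.

Not every closed ideal is generated by fields, as the following complete list shows.

\begin{proposition}\label{iprop:sl2}
Let $\mf g=\mf{sl}_2$ and $k\in\ZZ_{\geq0}$. Then $\Ut_k$ has exactly $2^{k+1}+1$ closed ideals: zero, and the annihilators of the subsets of the set of $k+1$ simple integrable highest weight modules of level $k$.
\end{proposition}

Section~\ref{BASICS} fixes notation. The reduction result is proved in Section~\ref{REDUCTION}, the ideal $N_k$ is constructed in Section~\ref{VACUUM}, and the two growth estimates are in Section~\ref{GROWTH}. We prove Theorems~\ref{ithm:main} and~\ref{ithm:simple} in Section~\ref{SIMPLE}, and Proposition~\ref{iprop:sl2} in Section~\ref{APPLICATIONS}.

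\section{Gradings, fields and basic facts}\label{BASICS}

Write $U=U_k$, $\Ut=\Ut_k$, $V=V^k$, $\kappa=k+h^\vee$ and $d=\dim\mf g$. Until Section~\ref{SIMPLE} we assume that $\kappa\neq0$. Fix a Cartan subalgebra $\mf h$, with roots $\Delta\supset\Delta^+$, highest root $\theta$, Weyl vectors $\rho,\rho^\vee$, and Chevalley generators $e_a,f_a$ for $1\leq a\leq\ell$. Let $h=\height\theta+1$ be the Coxeter number.

Put $\LL=\mf g[t,t^{-1}]$ and $x_j=xt^j$, so that in $U$
\[ [x_i,y_j]=[x,y]_{i+j}+ik\,\delta_{i+j,0}(x,y). \]
We call $x_j$ a {\em letter} if $x$ is a root vector or lies in $\mf h$. For a smooth module $M$, let $M^{(p)}$ be the space of vectors killed by $t^p\mf g[t]$.

\subsection{The principal grading}\label{ssPRINCIPAL}
Let $\LL_j$ be the $j$-eigenspace of $h\,t\del_t+\ad\rho^\vee$ on $\LL$; we refer to $j$ as the {\em principal degree}. The invariant form $\langle x_i,y_j\rangle=\delta_{i+j,0}(x,y)$ pairs $\LL_j$ perfectly with $\LL_{-j}$. For $n\geq0$ let $\mf k_n=\bigoplus_{j>n}\LL_j$. We will use the following facts.
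\begin{itemize}
\item[(1)] Evaluation at $t=1$ is injective on each $\LL_j$. Any $h$ consecutive $\LL_j$ have total dimension $d$.
\item[(2)] For $p\geq0$ we have $t^{p+1}\mf g[t]\subseteq\mf k_{ph}\subseteq t^p\mf g[t]$.
\item[(3)] If $n=sh+1$, then $\LL_n$ has basis $e_1t^s,\dots,e_\ell t^s,f_\theta t^{s+1}$. The weights of these letters for $\mf h\oplus\CC t\del_t$ are linearly independent.
\item[(4)] For such $n$, let $\chi=t^{-s}(f_1+\dots+f_\ell+e_\theta t^{-1})\in\LL_{-n}$. Then $\chi(1)\in\mf g$ is regular semisimple \cite{Kostant59}.
\item[(5)] View $S(\mf g)$ as the polynomial functions on $\mf g$. For $P\in S(\mf g)^{\mf g}$, define the equivariant map $\nabla P:\mf g\to\mf g$ by $(x,\nabla P)=\del_xP$. The values of the $\nabla P$ at a regular element span its centraliser \cite{Kostant63}.
\end{itemize}

Let $Q_n=U/U\mf k_n$, with generator $1_n$. By Fact (2), $\Ut=\varprojlim Q_n$. Filtering $Q_n$ by length of monomials gives
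\[ \gr Q_n=S(\LL/\mf k_n), \]
a polynomial ring in letters of principal degree at most $n$. Reordering with the PBW theorem shows that
\beq\label{vanish}
\text{a product of at most $r$ letters, of total principal degree greater than $rn$, kills $1_n$.}
\eeq
In the same way, for $p\geq1$, a product of at most $r$ letters of total $t$-degree greater than $r(p-1)$ kills $M^{(p)}$.

If $I$ is a closed ideal of $\Ut$, put $I_n=I1_n\subseteq Q_n$. Then $I$ is the annihilator of $\bigoplus_nQ_n/I_n$. If $I\neq(0)$, then $I_n\neq(0)$ for all large $n$.

\subsection{Fields}\label{ssFIELDS}
References for this subsection are \cite{Frenkel,LL}. The vertex algebra $V=\bigoplus_{a\geq0}V_a$ is graded by conformal weight and has vacuum vector $\vac$. Its modules are the smooth $U$-modules. For $w\in V_a$ we write
\[ Y(w,z)=\sum_m w[m]z^{-m-a}=\sum_nw_{(n)}z^{-n-1}. \]
If $w$ is a monomial in $r$ letters of negative $t$-degree, then $r\leq a$, and $w[m]\in\Ut$ is a convergent sum of normally ordered products of $r$ letters with total $t$-degree $m$. As $\kappa\neq0$, the Sugawara operators $L_0$ and $L_{-1}$ lie in $\Ut$. So $U$-submodules of $V$ are graded, and they are the same as ideals of $V$.

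We need three consequences of the Jacobi identity. The first is
\beq\label{comm}
[x_j,w[m]]=\sum_{i\geq0}\binom ji(x_iw)[j+m].
\eeq
For the second, fix $p\geq0$ and a smooth module $M$. For $j\in\ZZ$ let
\[ X(x,j)=\sum_{i\geq0}\binom ji(-z)^ix_{p+j-i}, \]
which is the expansion of $x\otimes t^p(t-z)^j$. It acts on $M((z))$ and preserves each $z^\nu M[[z]]$. Then
\beq\label{fusion}
X(x,j)\,Y(w,z)b=\sum_{i=0}^p\binom pi z^{p-i}\,Y(x_{j+i}w,z)b \qquad\text{for } b\in M^{(p)}.
\eeq
Finally, given $w,w'\in V$ and $n\in\ZZ$, there is $s>\max(n,0)$ such that, for any $b$ in any smooth module,
\beq\label{local}
G(z',z):=(z'-z)^sY(w,z')Y(w',z)b=(z'-z)^sY(w',z)Y(w,z')b,
\eeq
\beq\label{assoc}
Y(w_{(n)}w',z)b=\frac{1}{(s-n-1)!}\,\del_{z'}^{\,s-n-1}G(z',z)\Big|_{z'=z}.
\eeq

\subsection{Growth series}\label{ssGROWTH}
For a graded space $W$ let $\hilb W(q)=\sum_a(\dim W_a)q^a$. Throughout, $q$ is a real number with $0<q<1$. In particular $\hilb V(q)=\prod_{j\geq1}(1-q^j)^{-d}$ is finite.

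Let $M=Ub_0$ with $b_0\in M^{(p)}$ and $p\geq1$. We use a variant of the modified degree of \cite{BS}. Give each letter $x_j$ the degree $p-j$, and let $M_{\leq D}$ be spanned by the vectors $ub_0$, where $u$ is a product of letters of total degree at most $D$. Then
\beq\label{filt}
x_jM_{\leq D}\subseteq M_{\leq D+p-j}\qquad\text{for all } j\in\ZZ.
\eeq
Reordering does not increase degree, so $M_{\leq D}$ is spanned by ordered monomials in letters $x_j$ with $j<p$. Hence $M_{\leq D}=0$ for $D<0$. For a subspace $B\subseteq M$, put $B_{\leq D}=B\cap M_{\leq D}$ and
\[ \Gamma_B(q)=\sum_{D\geq0}(\dim B_{\leq D})q^D. \]
This series is finite, being at most $(1-q)^{-1}\hilb V(q)$.

\section{A reduction result for closed ideals}\label{REDUCTION}

In this section $I$ is a closed ideal of $\Ut$, and $n$ is a positive integer with $n\equiv1 \pmod h$. We prove:

\begin{proposition}\label{prop:reduction}
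If $I_n\neq(0)$, there is a monomial $\mu$ in the letters of $\LL_n$ with $\mu1_n\in I_n$. Consequently, if $M$ is a smooth module with $IM=0$, then $\mu$ kills the space $M^{\mf k_n}$ of $\mf k_n$-invariants.
\end{proposition}

Let $K=\gr I_n\subseteq S(\LL/\mf k_n)$. We regard elements of $S(\LL/\mf k_n)$ as functions on $\bigoplus_{j\geq-n}\LL_j$, using $\langle-,-\rangle$. In particular they may be evaluated at the element $\chi$ of Fact (4).

\subsection{Derivations preserving $K$}

\begin{lemma}\label{lem:operator}
Let $A\in\Ut$ satisfy $[A,y]1_n=0$ for all $y\in\mf k_n$. Then $u1_n\mapsto[A,u]1_n$, for $u\in\Ut$, is a well-defined operator on $Q_n$, and it preserves $I_n$.
\end{lemma}
\begin{proof}
The vector $A1_n$ is killed by $\mf k_n$, so $Q_n$ has an endomorphism $\phi$ with $\phi(1_n)=A1_n$. The operator in question is $A-\phi$. It preserves $I_n$ because $I$ is two-sided.
\end{proof}

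The lemma applies to $L_0$ and to elements of $\LL_i$ with $i\geq0$. So $I_n$ and $K$ are graded by the weights of $\mf h\oplus\CC t\del_t$, and hence by principal degree. Also, $K$ is stable under the derivations induced by $\ad y$ for $y\in\LL_i$.

For $i\geq1$, say that a derivation $\delta$ of $S(\LL/\mf k_n)$ has {\em shift $i$} if
\[ \delta(\LL_j)=0\quad\text{for } n-i<j\leq n,\qquad\text{and}\qquad\delta(\LL_{n-i})\subseteq S(\LL_n). \]
If $y\in\LL_i$, then $\ad y$ has shift $i$. The next lemma gives a second family of examples.

\begin{lemma}\label{lem:FF}
Let $P\in S(\mf g)^{\mf g}$ be homogeneous of degree $e\geq2$. Let $i\geq1$ and $m$ be integers with $mh=(e-2)n+i$, and put $\eta=t^m\nabla P(\chi)$. Then $K$ is stable under a derivation $\delta$ of shift $i$ such that
\[ \delta(y)(\chi)=\langle t\del_t\eta,y\rangle\qquad\text{for } y\in\LL_{n-i}. \]
\end{lemma}
\begin{proof}
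Identify the vacuum modules of all levels with $U(t^{-1}\mf g[t^{-1}])$. The Feigin-Frenkel theorem \cite{FF,Frenkel} provides a vector $S$ of conformal weight $e$ which is killed by $\mf g[t]$ at level $-h^\vee$, and whose symbol is $P$ evaluated on the letters $y_{-1}$.

Consider the same vector at level $k$. The action of $x_0$ does not depend on the level, so $x_0S=0$. The action of $x_1$ is affine linear in the level. On a monomial, its linear part deletes one letter $y_{-1}$ in all possible ways, with coefficient $(x,y)$. Thus $x_1S$ is $\kappa\,\del_xP$, evaluated on the letters $y_{-1}$, plus terms of length at most $e-2$. For $j\geq2$ the vector $x_jS$ has weight at most $e-2$, and so has length at most $e-2$. By \eqref{comm},
\beq\label{FFcomm}
[S[m],x_j]=-\kappa j\,(\del_xP)[j+m]+(\text{products of at most $e-2$ letters}).
\eeq
Here, for $R\in S^{e-1}(\mf g)$, we write $R[m]$ for the coefficient of $z^{-m}$ in the normally ordered series obtained by substituting $\sum_jy_jz^{-j}$ for each $y\in\mf g$.

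If $x_j$ has principal degree $a$, then every term of \eqref{FFcomm} has principal degree
\beq\label{degree}
a+mh=(e-1)n+\bigl(a-(n-i)\bigr).
\eeq
By \eqref{vanish}, $[S[m],x_j]1_n=0$ when $a>n-i$. So Lemma~\ref{lem:operator} applies to $A=\kappa^{-1}S[m]$. By the Leibniz rule, the resulting operator on $Q_n$ raises length by at most $e-2$. Its symbol is the derivation
\[ \delta(x_j)=-j\,(\del_xP)[j+m], \]
where letters of $\mf k_n$ are set to zero. Therefore $\delta K\subseteq K$. The polynomial $\delta(x_j)$ has length $e-1$ and principal degree \eqref{degree}, so $\delta$ has shift $i$.

Finally, the value of $R[m]$ at $\chi$ is the coefficient of $t^{-m}$ in $R(\chi(t))$. So $\delta(x_j)(\chi)$ is $-j$ times the coefficient of $t^{-j}$ in $(x,\eta)$. This equals $\langle t\del_t\eta,x_j\rangle$.
\end{proof}

Together the two families separate the variables of each degree.

\begin{lemma}\label{lem:rank}
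Let $i\geq1$ and $x\in\LL_{n-i}$. If $\delta(x)(\chi)=0$ for every derivation $\delta$ of shift $i$ that preserves $K$, then $x=0$.
\end{lemma}
\begin{proof}
For all $y\in\LL_i$ we have $0=\langle\chi,[y,x]\rangle=\langle[x,\chi],y\rangle$. Thus $[x,\chi]=0$. If $i=n$, then $x\in\mf h$ is killed by every simple root, and so $x=0$.

Suppose that $i\neq n$. Let $P$ be a homogeneous invariant of degree $e\geq2$, let $m\in\ZZ$, and put $\eta=t^m\nabla P(\chi)$. We claim that $\langle\eta,x\rangle=0$. The element $\eta$ has principal degree $mh-(e-1)n$, so we may assume that this degree is $i-n$. Then Lemma~\ref{lem:FF} applies. Since $\nabla P$ is equivariant and $[x,\chi]=0$, we have $[\eta,x]=0$. Hence
\[ 0=h\langle t\del_t\eta,x\rangle=(i-n)\langle\eta,x\rangle-\langle[\rho^\vee,\eta],x\rangle=(i-n)\langle\eta,x\rangle, \]
which proves the claim.

As $m$ was arbitrary, the Laurent polynomial $(\nabla P(\chi),x)$ is zero. Now set $t=1$. By Facts (4) and (5), $x(1)$ lies in the Cartan subalgebra centralising $\chi(1)$ and is orthogonal to all of it. So $x(1)=0$, and $x=0$ by Fact (1).
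\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $i\geq0$ be minimal such that $K$ contains a nonzero element $F$ of $S(\LL_{n-i}\oplus\dots\oplus\LL_n)$. Suppose that $i\geq1$. Let $y^1,\dots,y^s$ be a basis of $\LL_{n-i}$, and choose $F$ of least degree in these variables. If $\delta$ has shift $i$ and preserves $K$, then
\[ \delta F=\sum_a\delta(y^a)\,\frac{\del F}{\del y^a} \]
lies in $K$ and in the same polynomial ring, and it has smaller degree in the $y^a$. So $\delta F=0$. By Lemma~\ref{lem:rank}, the matrix $(\delta(y^a))_{\delta,a}$ has rank $s$ at $\chi$, and therefore has rank $s$ over the fraction field of $S(\LL_n)$. It follows that every $\del F/\del y^a$ is zero, which contradicts the minimality of $i$.

Thus $K\cap S(\LL_n)\neq(0)$. This space is graded by $\mf h\oplus\CC t\del_t$, so by Fact (3) it contains a monomial $\mu$, say of length $r$. Choose $u\in I_n$ of principal degree $rn$ with symbol $\mu$. Then $u-\mu1_n$ has length less than $r$ and principal degree $rn$, so it vanishes by \eqref{vanish}. Hence $\mu1_n\in I_n$.

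Finally, any $b\in M^{\mf k_n}$ is the image of $1_n$ under a homomorphism $Q_n\to M$. If $IM=0$, this homomorphism kills $I_n$, and so $\mu b=0$.
\end{proof}

\section{The least ideal of the vacuum module}\label{VACUUM}

As $V$ is free of rank one over the domain $U(t^{-1}\mf g[t^{-1}])$, a submodule $V'$ containing a nonzero vector of weight $a$ satisfies $\hilb V'(q)\geq q^a\hilb V(q)$. In particular,
\beq\label{full}
\lim_{q\to1}\frac{\hilb V'(q)}{\hilb V(q)}=1\qquad\text{for every submodule } V'\neq(0).
\eeq

Let $V=J^0\supseteq J^1\supseteq\cdots$ be the Jantzen filtration obtained by varying the level. The $J^i$ are submodules, $J^1$ is the maximal proper submodule, and each $J^i/J^{i+1}$ has a nondegenerate contravariant form. Put $\omega(\lambda)=\prod_{\beta\in\Delta^+}(\lambda,\beta)/(\rho,\beta)$. The vacuum determinant formula \cite[Sections~2 and~3]{GK}, which extends \cite{Jantzen}, gives for $\kappa\neq0$ the sum formula
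\beq\label{sum}
\sum_{i\geq1}\hilb J^i(q)=\Theta(q)\hilb V(q),\qquad\Theta(q)=\sum\omega(\rho-r\alpha)\,q^{rm}.
\eeq
The last sum runs over all $\alpha\in\Delta$ and integers $r,m\geq1$ such that
\beq\label{line}
m\kappa+(\rho,\alpha)=r(\alpha,\alpha)/2.
\eeq

\begin{lemma}\label{lem:Jantzen}
The function $\Theta(q)$ has a finite limit $s$ as $q\to1$. We have $J^s\neq(0)$ and $J^{s+1}=(0)$.
\end{lemma}
\begin{proof}
Replacing $(\alpha,r,m)$ by $(-\alpha,-r,-m)$ changes neither \eqref{line} nor the summand. So $\Theta$ is the sum, over $\alpha\in\Delta^+$ and over the integer solutions of \eqref{line} with $rm>0$, of $\omega(\rho-r\alpha)q^{rm}$. This sum is finite unless $\kappa\in\QQ_{>0}$.

Suppose that $\kappa\in\QQ_{>0}$. Fix $\alpha\in\Delta^+$ and put $r_\alpha=(\rho,\alpha^\vee)$. The integer solutions of \eqref{line} are $(r,m)=(r_\alpha+ju,jv)$ for $j\in\ZZ$, where $u,v$ are fixed positive integers. Only finitely many have $rm\leq0$. Put $\xi=j+r_\alpha/2u$, so that $rm=uv\,\xi^2-vr_\alpha^2/4u$. Since $s_\alpha(\rho-r\alpha)=\rho-(r_\alpha-r)\alpha$, we have $\omega(\rho-r\alpha)=f(\xi)$ for an odd polynomial $f$.

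By Poisson summation, $\sum_jf(\xi)e^{-\epsilon\xi^2}\to0$ as $\epsilon\to0^+$. Indeed, the zeroth Fourier term vanishes because $f$ is odd, and the sum of the others is exponentially small in $1/\epsilon$. Therefore
\beq\label{limit}
\lim_{q\to1}\Theta(q)=-\sum_{\alpha\in\Delta^+}\ \sum_{rm\leq0}\omega(\rho-r\alpha),
\eeq
where $(r,m)$ runs over integer solutions of \eqref{line}.

By \eqref{full} and \eqref{sum}, at most $s$ of the $J^i$ with $i\geq1$ are nonzero. The left side of \eqref{sum} is then a finite sum, and a second use of \eqref{full} shows that exactly $s$ of them are nonzero.
\end{proof}

From now on, $N=N_k$ is the last nonzero term $J^s$. Let $E=N_{a_0}$ be its nonzero component of lowest weight.

\begin{proposition}\label{prop:N}
\begin{itemize}
\item[(1)] The module $N$ is simple and is contained in every nonzero submodule of $V$. In particular, $E$ is a simple $\mf g$-module and $N^{(1)}=E$.
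\item[(2)] The vectors $w_{(n)}w'$ with $w,w'\in N$ and $n\in\ZZ$ span $N$.
\item[(3)] For $n\geq1$ we have $\hilb N^{(n)}(q)\geq q^{a_0}\prod_{j=1}^{n-1}(1-q^j)^{-d}$.
\end{itemize}
\end{proposition}
\begin{proof}
(1). The module $N=J^s/J^{s+1}$ has a nondegenerate contravariant form. If $N'$ were a nonzero proper submodule, then $N'^\perp$ would be another, and $\hilb N'+\hilb N'^\perp=\hilb N$. This contradicts \eqref{full}. Also by \eqref{full}, any two nonzero submodules of $V$ have nonzero intersection. The first sentence follows. For the second, a $\mf g$-submodule of $N_a$ that is killed by $t\mf g[t]$ is the lowest component of the $U$-module it generates.

(2). By \eqref{comm}, the span is a submodule of $N$. It is nonzero, because the symbol of $w_{(-1)}w'$ is the product of the symbols of $w$ and $w'$.

(3). Let $\mf a=t^{-n}\mf g[t^{-1}]$. By contravariance, $N^{(n)}=(\mf aN)^\perp$, so $N^{(n)}$ and $N/\mf aN$ have the same Hilbert series. A graded complement to $\mf aN$ generates $N$ over $U(\mf a)$. Hence
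\[ \hilb N^{(n)}(q)\prod_{j\geq n}(1-q^j)^{-d}\geq\hilb N(q)\geq q^{a_0}\prod_{j\geq1}(1-q^j)^{-d}. \qedhere \]
\end{proof}

\section{Growth of spaces of invariants}\label{GROWTH}

For a smooth module $M$, let
\[ Z(M)=\{b\in M: Y(w,z)b=0\text{ for all }w\in N\}. \]
This is a submodule, by \eqref{comm}. We write $\ord$ for the order of vanishing at $z=0$ on $M((z))$, with $\ord0=\infty$.

\subsection{Orders of vanishing}
Fix a nonzero $v\in E$. The point of the next lemma is that the bound does not depend on $b$.

\begin{lemma}\label{lem:uniform}
Let $M$ be a smooth module and let $p\geq1$.
\begin{itemize}
\item[(1)] There is $C_1$ such that $\ord Y(v,z)b\leq C_1$ for all $b\in M^{(p)}\setminus Z(M)$.
\item[(2)] We have $Z(M/Z(M))=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w\in V$ and $x\in\mf g$. Solve \eqref{fusion} for $Y(x_jw,z)b$ and use descending induction on $j$, starting from $x_jw=0$ for large $j$. This shows that $\ord Y(x_jw,z)b\geq\ord Y(w,z)b-C$, with $C$ independent of $b\in M^{(p)}$. Since $N=Uv$, for every $w\in N$ there is a constant $C_w$ with
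\beq\label{Cw}
\ord Y(w,z)b\geq\ord Y(v,z)b-C_w\qquad\text{for all } b\in M^{(p)}.
\eeq
In particular, $b\in Z(M)$ if and only if $Y(v,z)b=0$.

(1). Let $b\in M^{(p)}\setminus Z(M)$ and $T=\ord Y(v,z)b<\infty$. By Proposition~\ref{prop:N}(2), write $v$ as a finite sum of vectors $w_{(n)}w'$ with $w,w'\in N$. For each summand, consider the series $G(z',z)$ of \eqref{local}. By \eqref{Cw}, its first expression involves only powers of $z$ with exponent at least $T-C_{w'}$. Its second involves only powers of $z'$ with exponent at least $T-C_w$. So \eqref{assoc} gives
\[ \ord Y(w_{(n)}w',z)b\geq2T-C_w-C_{w'}-(s-n-1). \]
Summing, $T\geq2T-C_1$ for a constant $C_1$ independent of $b$.

(2). Suppose that all coefficients of $Y(w',z)b$ lie in $Z(M)$, for all $w'\in N$. Then each series $G$ above is zero. Hence $Y(v,z)b=0$ and $b\in Z(M)$.
\end{proof}

For $\xi=\sum_iw^i\otimes b^i\in V\otimes M$, put $Y(\xi)=\sum_iY(w^i,z)b^i$. We let $U$ act on the first factor of $V\otimes M$.

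\begin{lemma}\label{lem:zero}
Suppose that $Z(M)=0$, and let $p\geq1$. There is $C_2\geq0$ such that
\[ -pa\leq\ord Y(\xi)\leq pa+C_2 \]
for all $a$ and all nonzero $\xi\in N_a\otimes M^{(p)}$.
\end{lemma}
\begin{proof}
If $w\in V_a$, then $w[m]$ kills $M^{(p)}$ for $m>a(p-1)$, by the remark following \eqref{vanish}. This gives the lower bound.

Let $u=x^1_{j_1}\cdots x^r_{j_r}$, where all $j_i\geq0$ and $\sum j_i=a-a_0$. Apply \eqref{fusion} $r$ times. Every term other than the leading one lowers the weight below $a_0$, and so vanishes. Thus
\[ X(x^1,j_1)\cdots X(x^r,j_r)Y(\xi)=z^{pr}Y(u\xi), \]
and $\ord Y(u\xi)\geq\ord Y(\xi)-pr$.

As $N^{(1)}=E$, there is a product $u_0$ of at most $a$ letters of positive $t$-degree such that $u_0\xi$ is a nonzero element of $E\otimes M^{(p)}$. As $E$ is a simple finite-dimensional $\mf g$-module, there is $r_0$ such that the elements of $U(\mf g)$ of length at most $r_0$ map onto $\End E$. So for some nonzero $b\in M^{(p)}$, the tensor $v\otimes b$ is a linear combination of tensors $u\xi$ as above with $r\leq a+r_0$. By Lemma~\ref{lem:uniform}(1),
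\[ C_1\geq\ord Y(v,z)b\geq\ord Y(\xi)-p(a+r_0). \qedhere \]
\end{proof}

\subsection{The lower bound}
For the rest of this section, $M=Ub_0$ with $0\neq b_0\in M^{(p)}$ and $p\geq1$. We filter $M$ as in Subsection~\ref{ssGROWTH}. Put
\[ p'=p+2,\qquad B=M^{(p')},\qquad B(n)=M^{(p'+n)}. \]

\begin{proposition}\label{prop:lower}
Suppose that $Z(M)=0$, and let $n\geq1$. There is $\epsilon>0$ such that
\[ \Gamma_{B(n)}(q)\geq\epsilon\,(1-q)^{2-(n-1)d}\,\Gamma_B(q)\qquad\text{for } \tfrac12\leq q<1. \]
\end{proposition}
\begin{proof}
Let $W=N^{(n)}$ and fix $a,D\geq0$. Filter the space $W_a\otimes B_{\leq D}$ by the value of $\ord Y(\xi)$. By Lemma~\ref{lem:zero}, applied with $p'$, there are at most $2p'a+C_2+1$ nonzero subquotients. So for some $\nu\leq p'a+C_2$, the coefficients of $z^\nu$ in the series $Y(\xi)$ of order at least $\nu$ form a subspace $B^*\subseteq M$ with
\[ \dim B^*\geq\frac{\dim W_a\,\dim B_{\leq D}}{2p'a+C_2+1}. \]

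For $j\geq n$, equation \eqref{fusion} (with $p'$ in place of $p$) shows that $X(x,j)Y(\xi)=0$. The coefficient of $z^\nu$ in this identity says that $x_{p'+j}$ kills $B^*$. Hence $B^*\subseteq B(n)$.

For $w\in V_a$, the coefficient of $z^\nu$ in $Y(w,z)$ is a sum of products of at most $a$ letters, of total $t$-degree $-\nu-a$. By \eqref{filt}, $B^*\subseteq M_{\leq D+(p+1)a+\nu}$. Consequently there is a positive integer $A$, independent of $a$ and $D$, such that
\[ A(a+1)\dim B(n)_{\leq D+A(a+1)}\geq\dim W_a\,\dim B_{\leq D}. \]
Multiply by $q^{D+A(a+1)}$ and sum over $D$. Then multiply by $q^a$ and sum over $a$. We obtain
\[ A(1-q)^{-2}\,\Gamma_{B(n)}(q)\geq q^A\hilb W(q^{A+1})\,\Gamma_B(q). \]
The result follows from Proposition~\ref{prop:N}(3) and the inequality $1-q^j\leq j(1-q)$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:layer}
Let $B'\subseteq M$ be a subspace, and let $T_1,\dots,T_s$ be commuting operators on $B'$ which map each $B'_{\leq D}$ into $B'_{\leq D-1}$. Let $B''$ be their common kernel. Then $\Gamma_{B'}(q)\leq(1-q)^{-s}\Gamma_{B''}(q)$. If a monomial of length $r$ in the $T_i$ kills $B'$, then
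\[ \Gamma_{B'}(q)\leq r(1-q)^{1-s}\,\Gamma_{B''}(q). \]
\end{lemma}
\begin{proof}
By rank-nullity, $\Gamma_{B'}\leq\Gamma_{\ker T_1}+q\Gamma_{B'}$. The other operators preserve $\ker T_1$, so the first claim follows by induction on $s$.

The nullity of a product of endomorphisms of $B'_{\leq D}$ is at most the sum of their nullities. So if $T_{i_1}\cdots T_{i_r}=0$, then $\Gamma_{B'}\leq\sum_j\Gamma_{\ker T_{i_j}}$. Apply the first claim to each $\ker T_{i_j}$, using the remaining $s-1$ operators.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $I$ be a closed ideal of $\Ut$ with $IM=0$, and suppose that $I_j\neq(0)$ for all $j>(p+1)h$. For each $n\geq1$ there is $C$ such that
\[ \Gamma_{B(n)}(q)\leq C(1-q)^{-(n+1)(d-1)}\,\Gamma_B(q)\qquad\text{for } 0<q<1. \]
\end{proposition}
\begin{proof}
Let $j_0=(p+1)h$ and $j_1=(p+2+n)h$. By Fact (2),
\[ M^{\mf k_{j_0}}\subseteq B,\qquad B(n)\subseteq M^{\mf k_{j_1}}. \]
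Let $j_0<j\leq j_1$. The letters in a basis of $\LL_j$ act on $M^{\mf k_j}$ as commuting operators, with common kernel $M^{\mf k_{j-1}}$. They lie in $t^{p+1}\mf g[t]$, so they lower the filtration, by \eqref{filt}. Thus Lemma~\ref{lem:layer} applies with $s=\dim\LL_j$. When $j\equiv1\pmod h$, its second estimate applies, by Proposition~\ref{prop:reduction}.

The spaces $\LL_j$ with $j_0<j\leq j_1$ have total dimension $(n+1)d$, and exactly $n+1$ of these indices are congruent to $1$ modulo $h$. Multiplying the estimates gives the result.
\end{proof}

\section{The least closed ideal and simplicity}\label{SIMPLE}

We now compare the two bounds.

\begin{proof}[Proof of Theorem~\ref{ithm:main}]
Part (0) is Proposition~\ref{prop:N}(1).

(1). Let $I$ be a nonzero closed ideal. Since $I$ is the annihilator of a smooth module, it is enough to show that $Z(M)=M$ for every smooth module $M$ with $IM=0$. Suppose not. By Lemma~\ref{lem:uniform}(2), we may replace $M$ by a nonzero cyclic submodule of $M/Z(M)$. So assume that $M=Ub_0\neq0$ and $Z(M)=0$.

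Choose $p\geq1$ so large that $b_0\in M^{(p)}$ and $I_j\neq(0)$ for all $j>(p+1)h$. Propositions~\ref{prop:lower} and~\ref{prop:upper} then both apply. The number $\Gamma_B(q)$ is finite and positive, so we may cancel it. This leaves
\[ \epsilon(1-q)^{2-(n-1)d}\leq C(1-q)^{-(n+1)(d-1)}\qquad\text{for } \tfrac12\leq q<1. \]
Letting $q\to1$, we get $(n-1)d-2\leq(n+1)(d-1)$, that is, $n\leq2d+1$. But $n$ was arbitrary, and we have a contradiction.

The closed ideal generated by the coefficients of the fields of $N$ is nonzero, because $w_{(-1)}\vac=w$. It is therefore the least nonzero closed ideal.

(2). The annihilator of a smooth module is closed, so this follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:simple}]
Here $k$ is arbitrary. As noted above, (2) and (3) are equivalent by \cite[Theorem~0.2.1]{GK}.

If $V$ is simple, then $k\neq-h^\vee$ and $\vac\in N$. Since $Y(\vac,z)=1$, Theorem~\ref{ithm:main}(1) shows that every nonzero closed ideal contains $1$.

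Conversely, let $V'$ be a nonzero proper ideal of $V$. The annihilator of $V/V'$ is a proper closed ideal of $\Ut$. It contains the nonzero element $w_{(-1)}$ for each nonzero $w\in V'$.
\end{proof}

\section{An application to $\widehat{\mf{sl}}_2$}\label{APPLICATIONS}

Theorem~\ref{ithm:main} reduces the study of nonzero closed ideals to the representation theory of $V^k/N_k$. We finish with a case in which this is completely understood.

\begin{proof}[Proof of Proposition~\ref{iprop:sl2}]
For the positive root $\alpha$, equation \eqref{line} reads $r=1+m(k+2)$. Its only integer solution with $rm\leq0$ is $(r,m)=(1,0)$, and $\omega(\rho-\alpha)=-1$. By \eqref{limit} and Lemma~\ref{lem:Jantzen}, $N=J^1$. So $V/N$ is the simple affine vertex algebra of level $k$. By \cite{DLM}, every module over it is a direct sum of copies of the simple integrable highest weight modules $M_0,\dots,M_k$ of level $k$.

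Let $\mc N$ be the least nonzero closed ideal of $\Ut$. Any nonzero closed ideal is the annihilator of a smooth module killed by $\mc N$, and hence is the annihilator of a subset of $\{M_0,\dots,M_k\}$. Conversely, the annihilator of any subset contains $\mc N$.

It remains to distinguish the subsets. Let $\pi_i$ be the projection of a $V/N$-module onto its $M_i$-isotypic component; it commutes with homomorphisms. The vectors $\pi_i(1_n+\mc N_n)$ therefore define an element of $\varprojlim Q_n/\mc N_n$. The maps $\mc N_{n+1}\to\mc N_n$ are surjective, so this element lifts to some $\varepsilon_i\in\Ut$. Every vector of $M_j$ is the image of $1_n+\mc N_n$ under a homomorphism $Q_n/\mc N_n\to M_j$, for some $n$. Hence $\varepsilon_i$ acts on $M_j$ as the scalar $\delta_{ij}$, and different subsets have different annihilators.
\end{proof}

\begin{remark}
In this example $V^k$ has only three ideals. So for $k\geq1$ there are closed ideals of $\Ut_k$ that are not generated by fields, although each nonzero one contains an ideal that is. For general $\mf g$ and $k$, we do not classify the closed ideals that strictly contain the least one.
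\end{remark}

\begin{thebibliography}{AJM21}

\bibitem[AJM21]{AJM} T.~Arakawa, C.~Jiang, and A.~Moreau, \emph{Simplicity of vacuum modules and associated varieties}, J. \'Ec. polytech. Math. \textbf{8} (2021), 169--191.

\bibitem[BF04]{BF} D.~Ben-Zvi and E.~Frenkel, \emph{Geometric realization of the Segal-Sugawara construction}, in: Topology, geometry and quantum field theory, London Math. Soc. Lecture Note Ser. 308, Cambridge Univ. Press, 2004, 46--97.

\bibitem[BS21]{BS} R.~Biswal and S.~J. Sierra, \emph{Ideals in enveloping algebras of affine Kac-Moody algebras}, arXiv:2112.08334.

\bibitem[Cha85]{Chari} V.~Chari, \emph{Annihilators of Verma modules for Kac-Moody Lie algebras}, Invent. Math. \textbf{81} (1985), 47--58.

\bibitem[DLM97]{DLM} C.~Dong, H.~Li, and G.~Mason, \emph{Regularity of rational vertex operator algebras}, Adv. Math. \textbf{132} (1997), 148--166.

\bibitem[DM97]{DM} C.~Dong and G.~Mason, \emph{On quantum Galois theory}, Duke Math. J. \textbf{86} (1997), 305--321.

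\bibitem[FF92]{FF} B.~Feigin and E.~Frenkel, \emph{Affine Kac-Moody algebras at the critical level and Gelfand-Dikii algebras}, Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992), 197--215.

\bibitem[FM99]{FM} I.~B. Frenkel and F.~Malikov, \emph{Annihilating ideals and tilting functors}, Funct. Anal. Appl. \textbf{33} (1999), 106--115.

\bibitem[Fre07]{Frenkel} E.~Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge Stud. Adv. Math. 103, Cambridge Univ. Press, 2007.

\bibitem[GK07]{GK} M.~Gorelik and V.~Kac, \emph{On simplicity of vacuum modules}, Adv. Math. \textbf{211} (2007), 621--677.

\bibitem[IS19]{IS} N.~K. Iyudu and S.~J. Sierra, \emph{Enveloping algebras with just infinite Gelfand-Kirillov dimension}, arXiv:1905.07507.

\bibitem[Jan77]{Jantzen} J.~C. Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. \textbf{226} (1977), 53--65.

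\bibitem[Kos59]{Kostant59} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Kos63]{Kostant63} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[Li03]{Li} H.~Li, \emph{Simple vertex operator algebras are nondegenerate}, J. Algebra \textbf{267} (2003), 199--211.

\bibitem[LL04]{LL} J.~Lepowsky and H.~Li, \emph{Introduction to vertex operator algebras and their representations}, Progr. Math. 227, Birkh\"auser, 2004.

\bibitem[PS26]{PS} A.~V. Petukhov and S.~J. Sierra, \emph{Ideals in enveloping algebras of loop algebras}, arXiv:2610.22040.

\bibitem[PT26]{PT} T.~A. Pham and H.~Tan, \emph{Nonzero central quotients of the Virasoro enveloping algebra are simple}, arXiv:2611.33310.

\end{thebibliography}

\end{document}
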